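\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath, amsthm, amssymb}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dist}{\operatorname{dist}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{mainth}{Theorem}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The exact speed for derivatives of iterated polynomials]{The exact speed of equidistribution for the derivatives of iterated polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


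\begin{abstract}
Let $f$ be a complex polynomial of degree $d>1$ and let $m\ge1$. We show that for every $a\ne0$, the solutions of $(f^n)^{(m)}=a$ equidistribute towards the equilibrium measure of $f$ with error $O(nd^{-n})$ on $C^2$ test functions. There are no exceptional values and no assumptions on $f$. We also compute the term of order $nd^{-n}$. It does not depend on $a$, and it vanishes identically if and only if the filled-in Julia set has zero area. Both results come from a lower bound for $|F^{(m)}-a|$ in terms of the number of distinct critical values of a polynomial $F$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $f\in\bC[z]$ have degree $d>1$, filled-in Julia set $K(f)$ and equilibrium measure $\mu_f$. By Brolin's theorem \cite{Brolin}, $(f^n)^*\delta_a/d^n\to\mu_f$ weakly for all $a\in\bC$ with at most one exception. Drasin and Okuyama \cite{DO} showed that the convergence is exponentially fast. The error on $C^2$ test functions is now known to be $O(nd^{-n})$ unless $a$ is a superattracting periodic point \cite{HJ,OkuSelberg}.

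This article concerns the corresponding question for the derivatives of $f^n$. Fix $m\in\bN$. For $a\in\bC$ and $d^n>m$, consider the probability measure
\begin{gather*}
 \nu_{n,a}:=\frac{((f^n)^{(m)})^*\delta_a}{d^n-m},
\end{gather*}
which counts the solutions of $(f^n)^{(m)}=a$ with multiplicity. For $m=1$, Gauthier and Vigny \cite{GV} proved that $\nu_{n,a}\to\mu_f$ for $a$ outside a polar set, and Okuyama \cite[Theorem 1]{Oku} proved it for all $a\neq0$. Okuyama and Vigny \cite{OV} extended this to all $m$; see also \cite{HPU}, and \cite{OkuZeros} for $a=0$.

Less is known about the speed. For $m=1$, an exponential rate for $a$ outside a polar set was obtained in \cite[Theorem 2]{Oku}. The best result we know of is \cite[Theorem 4.1]{OkuSelberg}, which gives $O(n^2d^{-n})$, again for $m=1$ and outside a polar set; a version for higher derivatives is announced there. The polar set comes from the general value distribution theory of Russakovskii and Shiffman \cite{RS}, which does not tell whether a given value belongs to it.

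Our first result removes the polar set, lowers $n^2$ to $n$, and holds for all $m$.

\begin{mainth}\label{th:rate}
Let $f\in\bC[z]$ have degree $d>1$, and let $m\in\bN$. There is $C=C(f,m)>0$ such that
\begin{gather*}
 \left|\int_{\bP^1}\phi\,\rd(\nu_{n,a}-\mu_f)\right|
 \le C\|\phi\|_{C^2}\,\frac{n+\bigl|\log|a|\bigr|}{d^n}
\end{gather*}
for all $a\in\bC\setminus\{0\}$, all $n$ with $d^n>m$, and all $\phi\in C^2(\bP^1)$.
\end{mainth}

Our second result identifies the leading term of the error.

\begin{mainth}\label{th:exact}
Let $f\in\bC[z]$ have degree $d>1$, and let $m\in\bN$. For all $a\in\bC\setminus\{0\}$ and all $\phi\in C^2(\bP^1)$,
\begin{gather*}
 \lim_{n\to\infty}\frac{d^n}{n}\int_{\bP^1}\phi\,\rd(\nu_{n,a}-\mu_f)
 =-m\log d\int_{K(f)}\rd\rd^c\phi .
\end{gather*}
\end{mainth}

For example, taking $\phi=|z|^2$ on a large disk gives
\begin{gather*}
 \int|z|^2\,\rd(\nu_{n,a}-\mu_f)
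 =\Bigl(-\frac{2m\log d}{\pi}\operatorname{Area}(K(f))+o(1)\Bigr)\frac{n}{d^n}.
\end{gather*}
Thus the order $nd^{-n}$ is attained for every $f$ such that $K(f)$ has positive area, and for no other $f$. Julia sets of positive area exist \cite{BC}, and they are the hardest case of Theorem \ref{th:exact}.

\begin{remark}
The value $0$ has to be excluded from both theorems, as $f(z)=z^d$ shows. In Remark \ref{th:zero} we reduce the case $a=0$ to known estimates for $m=1$; we do not claim that the rates obtained there are optimal. We do not treat the parameter space analogue \cite[Theorem 3]{Oku}.
\end{remark}

The polynomial $f^n$ has degree $d^n$ but only $O(n)$ distinct critical values. The main ingredient of both proofs is an estimate which depends on the latter number and not on the degree.

\begin{mainth}\label{th:static}
For $m\in\bN$ and $R>0$ there is $C=C(m,R)>0$ with the following property. Let $F\in\bC[z]$ be a non-constant polynomial which takes some value more than $m$ times in $\{|z|<R\}$, and let $N$ be the number of its distinct critical values in $\bC$. Then for every $a\in\bC$,
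\begin{gather*}
 \int_{|z|<R}\left(\log^+\frac{|a|+|F'|}{|F^{(m)}-a|}\right)^2\rd x\,\rd y\le CN^2 .
\end{gather*}
\end{mainth}

The order $N^2$ is optimal: take $F=z+z^{N+1}$ and $R=2$, with $a=1$ if $m=1$ and $a=0$ if $m>1$.

The count of critical values has recently been used to limit how close $f^n$ can be to the identity. Okuyama \cite{OkuVolume} used it, through Fatou's bound on attracting cycles, to obtain the rate $O(nd^{-n})$ for periodic points. Geyer \cite{Geyer} used it in an energy estimate for inverse branches, to prove that the Brjuno condition is necessary for linearizability. Theorem \ref{th:static} is in the same spirit, although we use neither result. Here the identity is replaced by a polynomial of degree at most $m$ which varies from place to place. We find the critical values directly, along the boundary of the region where $F$ is close to that polynomial.

Section \ref{sec:background} collects standard facts. Theorem \ref{th:static} is proved in Section \ref{sec:static}, and Theorems \ref{th:rate} and \ref{th:exact} in Sections \ref{sec:rate} and \ref{sec:exact}.

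\begin{notation}
We write $\bD(z,r)$ for the open disk with center $z$ and radius $r$, and set $\bD(r)=\bD(0,r)$ and $\bD=\bD(1)$. For a disk $B$, the concentric disk with $t$ times the radius is $tB$. We put $\|h\|_X=\sup_X|h|$. The area of $X\subset\bC$ is $|X|$, and integrals with no measure indicated are taken with respect to area. The Fubini--Study probability measure on $\bP^1$ is $\omega$, and $\rd\rd^c\log|z|=\delta_0$ on $\bC$. Solutions of equations are counted with multiplicity, and critical values without. The letters $c$ and $C$ denote positive constants which may change from line to line.
\end{notation}

\section{Background}\label{sec:background}

\subsection{Function theory}
If $\varphi$ is univalent on $\bD$, Koebe's theorems \cite[Chapter 1]{Pommerenke} give
\begin{gather}
 \tfrac14(1-|\zeta|^2)|\varphi'(\zeta)|\le\dist\bigl(\varphi(\zeta),\partial\varphi(\bD)\bigr)\le(1-|\zeta|^2)|\varphi'(\zeta)|,\label{eq:koebe1}\\
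 \left|\frac{\varphi''(\zeta)}{\varphi'(\zeta)}\right|\le\frac{4}{1-|\zeta|},\qquad
 |\varphi(\zeta)-\varphi(0)|\le\frac{|\varphi'(0)||\zeta|}{(1-|\zeta|)^2}.\label{eq:koebe2}
\end{gather}

We also use Besicovitch's covering theorem \cite[Theorem 2.7]{Mattila}. Suppose that each point of a bounded set $X\subset\bC$ is the center of a given disk, and that the radii are bounded. Then $X$ is covered, up to a null set, by an absolutely bounded number of countable subfamilies, each consisting of disjoint disks.

\begin{lemma}\label{th:cartan}
Let $T>0$, and let $H$ be holomorphic on $\bD(3/2)$ with $\|H\|_{\bD(3/2)}\le e^T$ and $\|H\|_{\bD}\ge e^{-T}$. Then $\int_{\bD}(\log|H|)^2\le CT^2$, where $C$ is absolute.
\end{lemma}

\begin{proof}
The function $v=1-T^{-1}\log|H|$ is non-negative and superharmonic on $\bD(3/2)$, and $v(x_0)\le2$ for some $x_0\in\overline{\bD}$. Non-negative harmonic functions on $\bD(3/2)$ satisfy $\|u\|_{L^2(\bD)}\le Cu(x_0)$ by Harnack's inequality. So do the Green functions of $\bD(3/2)$: this is clear if the pole is in $\bD(5/4)$, and follows from Harnack's inequality otherwise. By the Riesz decomposition and Minkowski's inequality, $\|v\|_{L^2(\bD)}\le 2C$.
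\end{proof}

\subsection{Dynamics of polynomials}
See \cite{CG,Milnor} for the following facts. Write $K=K(f)$ and $J=\partial K$. The Green function $g=\lim_n d^{-n}\log^+|f^n|$ is subharmonic and locally H\"older continuous on $\bC$. It vanishes exactly on $K$, is harmonic on the connected set $\bC\setminus K$, and satisfies $g\circ f=d\cdot g$. The function $g-\log|z|$ is harmonic near $\infty$, we have $\rd\rd^cg=\mu_f$ on $\bC$, and the support of $\mu_f$ is $J$.

If a subsequence of $(f^n)$ has a non-constant limit on a bounded Fatou component, then some iterate maps this component onto a Siegel disk. This follows from Sullivan's theorem and the classification of periodic components.

The critical values of $f^n$ in $\bC$ are the points $f^j(c)$ with $f'(c)=0$ and $1\le j\le n$. Denoting their set by $V_n$, we have
\begin{gather}
 \#V_n\le(d-1)n.\label{eq:count}
\end{gather}

\section{Proof of Theorem \ref{th:static}}\label{sec:static}

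In this section, constants depend only on $m$ unless stated otherwise.

\subsection{Two elementary lemmas}

\begin{lemma}\label{th:local}
For every $b>0$ there is $\kappa\in(0,1)$ with the following property. If a polynomial $G$ satisfies $G(0)=0$, $\|G'-1\|_{\bD(1/8)}\le\kappa$ and $\|G'-1\|_{\bD(2)}\ge b$, then $G$ has two critical values in $\bD(4)$ at distance at least $\kappa$ from each other.
\end{lemma}

\begin{proof}
Otherwise there are polynomials $G_k$ tending to $\Id$ uniformly on $\bD(1/8)$, with $\|G_k'-1\|_{\bD(2)}\ge b$, whose critical values in $\bD(4)$, if any, tend to a single point $v$. For large $k$, $G_k$ has an inverse branch $\psi_k$ on $\bD(1/16)$, and $\psi_k\to\Id$ there.

Fix $t\in(2,4)$ with $t\ne|v|$, and let $|x|=t$. Join $x$ to a point of $\bD(1/16)$ by a segment which avoids $v$, and take a convex open neighborhood $U\Subset\bD(4)\setminus\{v\}$ of this segment. For large $k$, $U$ contains no critical value of $G_k$, so $\psi_k$ continues from $U\cap\bD(1/16)$ to a univalent inverse branch on $U$. These branches form a normal family by Koebe's theorems, so they tend to $\Id$ on $U$. Hence $G_k\to\Id$ uniformly near $x$.

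By compactness of the circle $|x|=t$ and the maximum principle, $G_k\to\Id$ uniformly on $\bD(t)$. This contradicts $\|G_k'-1\|_{\bD(2)}\ge b$.
\end{proof}

The next lemma uses the standard farthest-point ordering of a finite set.

\begin{lemma}\label{th:net}
For every finite set $V\subset\bC$ there is a function $\varrho:V\to(0,\infty]$ with the following property. If $v',v''\in V$ and $t=|v'-v''|>0$, then some $v\in V$ satisfies $|v-v'|\le2t$ and $t/3\le\varrho(v)\le2t$.
\end{lemma}

\begin{proof}
Choose $v_1\in V$ and set $\varrho(v_1)=\infty$. Inductively, let $v_k\in V$ be farthest from $\{v_1,\dots,v_{k-1}\}$, and let $\varrho(v_k)$ be its distance from that set. The sequence $\varrho(v_k)$ is non-increasing, so every point of $V$ is at distance less than $t/3$ from some $v_k$ with $\varrho(v_k)\ge t/3$. The two points obtained in this way from $v'$ and $v''$ are distinct and at most $5t/3$ apart. Let $v$ be the one with the larger index.
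\end{proof}

\subsection{Finding critical values}\label{sec:finding}
Let $\cP$ be the compact set of polynomials $P$ of degree at most $m$ with $P(0)=0$ and $1/2\le\|P'\|_{\bD}\le3/2$. Suppose that $P\in\cP$, that $F$ is a polynomial with $F(0)=0$, and that $h=F-P$ satisfies
\begin{gather}
 \|h'\|_{\bD}<1\le\|h'\|_{\bD(2)}.\label{eq:setting}
\end{gather}
Let $\Omega$ be the component of $\{z\in\bD(100):|h'(z)|<1\}$ which contains $\bD$. It is simply connected by the maximum principle. Let $\varphi:\bD\to\Omega$ be conformal with $\varphi(0)=0$. Schwarz's lemma, applied to $\varphi^{-1}|_{\bD}$, and \eqref{eq:koebe1} give
\begin{gather}
 |\varphi(\zeta)|\ge|\zeta|\quad\text{on }\bD,\qquad 1\le|\varphi'(0)|\le8.\label{eq:schwarz}
\end{gather}

\begin{proposition}\label{th:key}
There are constants $c_0,\eta_0\in(0,1)$ and $R_0,M_0>1$ with the following property. In the situation above, suppose that $M\ge M_0$ and
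\begin{gather}
 |h'(\varphi(\zeta))|\le\bigl(M(1-|\zeta|)\bigr)^{-6}\quad\text{for all }\zeta\in\bD.\label{eq:slope}
\end{gather}
Then for every $w\in\bC$, $F$ has at least $c_0M$ critical values in $\bD(R_0)\setminus\bD(w,\eta_0)$.
\end{proposition}

\begin{proof}
Let $C_1\ge1$ bound $|P|$, $|P'|$ and $|P''|$ on $\bD(100)$ for all $P\in\cP$, and set $R_0=C_1+1$. Let $A\ge2$ and $M_0\ge2A$ be constants to be fixed in Step 3, and put $\rho=1-A/M\ge1/2$.

\emph{Step 1: choice of points.} For $|\zeta|=\rho$, write $z=\varphi(\zeta)$ and $s=(1-\rho)|\varphi'(\zeta)|$. We claim that for some $\eta_0\in(0,1/2)$, independent of $A$ and $M$, the inequalities
\begin{gather}
 |z|\le64,\quad|P'(z)|\ge2\eta_0,\quad|P(z)-w|\ge2\eta_0,\quad s\le10^3\sqrt{A/M}\label{eq:good}
\end{gather}
hold simultaneously on at least a quarter of the circle $|\zeta|=\rho$.

By \eqref{eq:schwarz}, the harmonic function $\log|\varphi(\zeta)/\zeta|$ is non-negative and has mean at most $\log8$. So the first inequality holds on at least half of the circle.

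The third inequality is automatic if $|w|\ge C_1+1$. Let $Q=P'$, or let $Q=P-w$ with $|w|\le C_1+1$. By compactness, $|Q(z_*)|\ge c$ for some $|z_*|\le1/4$, and then $|\varphi^{-1}(z_*)|\le1/4$. The function $\log(3C_1/|Q\circ\varphi|)$ is non-negative and superharmonic. The Poisson kernel of $\bD(\rho)$ at $\varphi^{-1}(z_*)$ is at least $1/3$, so the mean of this function on our circle is at most $3\log(3C_1/c)$. Hence, for small $\eta_0$, the second and third inequalities each fail on at most $1/20$ of the circle.

Finally, the circular means of $|\varphi'|^2$ increase with the radius, and $|\Omega|\le10^4\pi$. So the mean of $s^2$ is at most $10^4(1-\rho)$, and the last inequality fails on at most $1/100$ of the circle. This proves the claim.

Take a maximal $(1-\rho)$-separated set $\zeta_1,\dots,\zeta_q$ of points of the circle satisfying \eqref{eq:good}. Then $q\ge cM/A$. Denote the corresponding values of $z$ and $s$ by $z_j$ and $s_j$.

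\emph{Step 2: estimates near these points.} The disks $\bD(\zeta_j,(1-\rho)/2)$ are disjoint, and by Koebe's one-quarter theorem their images contain the disks $B_j=\bD(z_j,s_j/8)$. So the $B_j$ are disjoint, and \eqref{eq:slope} gives
\begin{gather}
 \|h'\|_{B_j}\le(A/2)^{-6}.\label{eq:inner}
\end{gather}
By \eqref{eq:koebe1}, some point of $\partial\Omega$ lies within $2s_j$ of $z_j$. If $M_0$ is so large that $s_j\le1$, this point is in $\bD(100)$, so $|h'|=1$ there. Thus
\begin{gather}
 \|h'\|_{\bD(z_j,2s_j)}\ge1.\label{eq:outer}
\end{gather}
By \eqref{eq:koebe2}, $|\varphi'(t\zeta_j/\rho)|\le((1-t)/(1-\rho))^4|\varphi'(\zeta_j)|$ for $0\le t\le\rho$. Integrating $(h\circ\varphi)'$ along the radius gives
\begin{gather}
 |h(z_j)|\le\frac{|\varphi'(\zeta_j)|}{M^6(1-\rho)^4}\int_0^\rho\frac{\rd t}{(1-t)^2}\le A^{-6}s_j.\label{eq:displace}
\end{gather}

\emph{Step 3: two critical values for each point.} Let $\kappa$ be given by Lemma \ref{th:local} for $b=1/(2C_1)$. Fix $A$ with $(A/2)^{-6}\le\kappa\eta_0$. Then fix $M_0$ so large that \eqref{eq:good} forces $s_j\le\kappa\eta_0/(10C_1)$. The polynomial
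\begin{gather*}
 G_j(x)=\frac{F(z_j+s_jx)-F(z_j)}{s_jP'(z_j)}
\end{gather*}
satisfies
\begin{gather*}
 \bigl|P'(z_j)(G_j'(x)-1)-h'(z_j+s_jx)\bigr|\le2C_1s_j\le\kappa\eta_0/5\quad\text{for }|x|\le2.
\end{gather*}
Since $2\eta_0\le|P'(z_j)|\le C_1$, the estimates \eqref{eq:inner} and \eqref{eq:outer} show that Lemma \ref{th:local} applies to $G_j$. Using \eqref{eq:displace}, we obtain critical values $v_j',v_j''$ of $F$ with
\begin{gather}
 v_j',v_j''\in\bD(P(z_j),5C_1s_j),\qquad|v_j'-v_j''|\ge2\kappa\eta_0s_j.\label{eq:pair}
\end{gather}
As $5C_1s_j<\eta_0$, both belong to the set $V$ of critical values of $F$ in $\bD(R_0)\setminus\bD(w,\eta_0)$.

\emph{Step 4: counting.} By Lemma \ref{th:net} and \eqref{eq:pair}, for each $j$ there is $v(j)\in V$ such that
\begin{gather*}
 cs_j\le\varrho(v(j))\le Cs_j,\qquad P(B_j)\subset\bD\bigl(v(j),C\varrho(v(j))\bigr).
\end{gather*}
The $B_j$ are disjoint, $|P'|\ge\eta_0$ on $B_j$, and $\deg P\le m$. So for each $v$ of the form $v(j)$,
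\begin{gather*}
 \sum_{j:\,v(j)=v}\eta_0^2|B_j|\le\int_{P^{-1}(\bD(v,C\varrho(v)))}|P'|^2\le m\pi C^2\varrho(v)^2 .
\end{gather*}
Each term on the left is at least $c\varrho(v)^2$. Hence the map $j\mapsto v(j)$ has bounded multiplicity, and $\#V\ge cq\ge c_0M$.
\end{proof}

\subsection{Tame and wild disks}\label{sec:disks}
Let $F$ be a polynomial of degree greater than $m$, let $a\in\bC$, and put
\begin{gather*}
 H=F^{(m)}-a,\qquad\Theta=\log^+\frac{|a|+|F'|}{|H|}.
\end{gather*}
For a disk $B=\bD(z,r)$, set $\ell(B)=r\|F'\|_B$ and
\begin{gather*}
 F_B(x)=\frac{F(z+rx)-F(z)}{\ell(B)},\quad
 H_B(x)=\frac{r^mH(z+rx)}{\ell(B)},\quad
 \varepsilon(B)=\|H_B\|_{\bD}.
\end{gather*}
Let $P_B$ be the polynomial with $P_B^{(m)}\equiv r^ma/\ell(B)$ whose Taylor coefficients at $0$ of order less than $m$ are those of $F_B$. Then $h_B=F_B-P_B$ satisfies $h_B^{(m)}=H_B$, and therefore
\begin{gather}
 \|h_B'\|_{\bD}\le\varepsilon(B).\label{eq:close}
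\end{gather}
Since $\|F_B'\|_{\bD}=1$, we have $P_B\in\cP$ whenever $\varepsilon(B)\le1/2$.

\begin{lemma}\label{th:disks}
There is a constant $T_0\ge1$ such that the following hold for all $T\ge T_0$.

{\rm(i)} Suppose that $F'(z)\ne0$, that $\Theta(z)>T+2$, and that $F$ takes some value more than $m$ times in $\bD(z,r_1/2)$. Then there is a smallest $r>0$ with $\varepsilon(\bD(z,r))=e^{-T}$, and $r<r_1$.

{\rm(ii)} Let $B=\bD(z,r)$ satisfy $\varepsilon(B)=e^{-T}$. Then either
\begin{gather}
 \int_B\Theta^2\le C(T+\log^+r)^2|B|,\label{eq:tame}
\end{gather}
or else, for every $w\in\bC$,
\begin{gather}
 \begin{gathered}
 F\text{ has at least }c_0T/9\text{ critical values in}\\
 \bD(F(z),R_0\ell(B))\setminus\bD(w,\eta_0\ell(B)).
 \end{gathered}\label{eq:wild}
\end{gather}
\end{lemma}

We call a disk as in (ii) \emph{tame} if \eqref{eq:tame} holds, and \emph{wild} otherwise.

\begin{proof}
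(i) Take $T_0$ large. By \eqref{eq:close}, the compactness of $\cP$ and Hurwitz's theorem, if $\varepsilon(B)\le e^{-T_0}$ then $F$ takes no value more than $m$ times in $\frac12B$. So $\varepsilon(\bD(z,r_1))>e^{-T}$.

The quantity $\varepsilon(\bD(z,r))=r^{m-1}\|H\|_{\bD(z,r)}/\|F'\|_{\bD(z,r)}$ is continuous in $r$. As $r\to0$, it tends to $0$ if $m>1$, and to $|H(z)/F'(z)|$ if $m=1$. In the latter case $|H(z)|<e^{-T-2}(|H(z)|+2|F'(z)|)$, so the limit is again less than $e^{-T}$. This proves (i).

(ii) Suppose first that $\|h_B'\|_{\bD(2)}<1$. Cauchy's estimate gives $\|H_B\|_{\bD(3/2)}\le e^{T}$ if $T_0$ is large. Since $P_B\in\cP$, we have $r^m|a|/\ell(B)\le C$, so
\begin{gather*}
 \Theta(z+rx)\le\log^+\frac{C+r^{m-1}}{|H_B(x)|}\quad\text{for }x\in\bD.
\end{gather*}
Now \eqref{eq:tame} follows from Lemma \ref{th:cartan}.

Otherwise $F_B$ and $P_B$ satisfy \eqref{eq:setting}. By \eqref{eq:koebe2} and \eqref{eq:schwarz}, $\varphi$ maps $\{|\zeta|\le1/16\}$ into $\bD$, so $|h_B'\circ\varphi|\le e^{-T}$ on this disk. Also $|h_B'\circ\varphi|<1$ on $\bD$. Since $\log16<3$, the three circles theorem gives
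\begin{gather*}
 |h_B'(\varphi(\zeta))|\le e^{-T(1-|\zeta|)/3}\quad\text{on }\bD.
\end{gather*}
As $e^{-x}\le(3/x)^6$ for $x>0$, \eqref{eq:slope} holds with $M=T/9$. If $T_0\ge9M_0$, Proposition \ref{th:key} yields \eqref{eq:wild}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:static}]
We have $\deg F>m$ and $N\ge1$. Put $T=T_0+10N/c_0$, so that \eqref{eq:wild} is impossible. By Lemma \ref{th:disks} with $r_1=4R$, every non-critical point of $\{z\in\bD(R):\Theta(z)>T+2\}$ is the center of a tame disk contained in $\bD(5R)$. Besicovitch's theorem and \eqref{eq:tame} show that the integral of $\Theta^2$ over this set is at most $C(m,R)T^2$. On the rest of $\bD(R)$ we have $\Theta\le T+2$.
\end{proof}

\section{Proof of Theorem \ref{th:rate}}\label{sec:rate}

In this section, constants depend on $f$ and $m$. For $d^n>m$, put
\begin{gather*}
 H_n=(f^n)^{(m)}-a,\qquad u_n=\log|H_n|-(d^n-m)g.
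\end{gather*}
The function $u_n$ is harmonic near $\infty$, and integration by parts gives
\begin{gather}
 \int_{\bP^1}\phi\,\rd(\nu_{n,a}-\mu_f)=\frac1{d^n-m}\int_{\bP^1}u_n\,\rd\rd^c\phi.\label{eq:parts}
\end{gather}
Fix $R$ so large that $K\subset\bD(R/2)$, and that $g\ge2$ and $0<|\nabla g|\le Ce^{-g}$ on $\{|z|\ge R\}$. For large $n$, all zeros of $f^n$ lie in $\bD(R)$.

\begin{lemma}\label{th:basin}
As $n\to\infty$,
\begin{gather*}
 \log|(f^n)^{(m)}|=d^ng+mn\log d+O(1)
\end{gather*}
locally uniformly on $\{z\in\bC\setminus K:\nabla g(z)\ne0\}$. Moreover, $|(f^n)^{(m)}|\le e^{d^ng+Cn}$ on $\bD(R)$.
\end{lemma}

\begin{proof}
The functions $\log|f^n|-d^ng$ tend to a constant locally uniformly on $\bC\setminus K$. So $L_n=(f^n)'/f^n$ satisfies $L_n=2d^n\partial_zg+o(1)$ there, and each derivative of $L_n$ is $O(d^n)$. The quotient $(f^n)^{(m)}/f^n$ equals $L_n^m$ plus a universal polynomial of degree less than $m$ in $L_n$ and its derivatives. This gives the first assertion.

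We have $|f^n|\le Ce^{d^ng}$ on $\bC$. By H\"older continuity, $d^ng$ oscillates by at most $1$ on each disk of radius $e^{-Cn}$ centered in $\bD(R)$. Cauchy's estimate on these disks gives the second assertion.
\end{proof}

\begin{lemma}\label{th:first}
There is a non-negative $\Gamma\in L^1(\bD(R))$ such that, for all $n$,
\begin{gather*}
 \log(1+|(f^n)'|)\ge d^ng-\Gamma\quad\text{on }\bD(R).
\end{gather*}
\end{lemma}

\begin{proof}
Put $\Lambda=\log^+(g/|\nabla g|)$ on $\bC\setminus K$ and $\Lambda=0$ on $K$. If $|f^n(z)|\le R$, then $d^ng(z)\le C$. Otherwise $d^ng(z)\ge2$, and differentiating $g\circ f^n=d^ng$ gives
\begin{gather*}
 |(f^n)'(z)|=\frac{d^n|\nabla g(z)|}{|\nabla g(f^n(z))|}\ge c\,e^{d^ng(z)-\Lambda(z)}.
\end{gather*}
So we can take $\Gamma=\Lambda+C$, provided that $\Lambda$ is integrable on $\bD(R)$. It is locally integrable on $\bC\setminus K$, because $\partial_zg$ is holomorphic and not identically zero there.

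Choose $\gamma>0$ so that $\{0<g\le d\gamma\}$ contains no critical point of $f$. This set then contains no critical value of any iterate. Cover $\{\gamma/d\le g\le\gamma\}$ by finitely many disks $D_i$ with $2D_i\subset\{\gamma/d^2<g<d\gamma\}$. Then $\{0<g\le\gamma\}$ is covered by the sets $\psi(D_i)$, where $\psi$ runs over the inverse branches on $2D_i$ of all $f^k$, $k\ge0$. For fixed $i$, each point lies in at most three of these sets.

On $D_i$ we have $(g/|\nabla g|)\circ\psi=|\psi'|\,g/|\nabla g|$. We also have $|\psi'|\le C$ by Cauchy's estimate, and $|\psi'|^2\le C|\psi(D_i)|$ by Koebe's distortion theorem. Hence
\begin{gather*}
 \int_{\psi(D_i)}\Lambda\le\int_{D_i}(\Lambda+C)|\psi'|^2\le C|\psi(D_i)|.
\end{gather*}
Summing over $\psi$ and $i$ completes the proof.
\end{proof}

Let $\Theta_n$ be the function $\Theta$ of Subsection \ref{sec:disks} for $F=f^n$.

\begin{lemma}\label{th:potential}
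There is $n_0=n_0(f,m)$ such that for $n\ge n_0$ and $0<|a|\le e^{d^n}$, we have $\|\Theta_n\|_{L^2(\bD(R))}\le Cn$ and
\begin{gather*}
 |u_n|\le
 \begin{cases}
 Cn&\text{on }\bP^1\setminus\bD(R),\\
 Cn+\bigl|\log|a|\bigr|+\Gamma+\Theta_n&\text{on }\bD(R).
 \end{cases}
\end{gather*}
\end{lemma}

\begin{proof}
For large $n$, $f^n$ has $d^n>m$ zeros in $\bD(R)$. So the bound on $\Theta_n$ follows from Theorem \ref{th:static} and \eqref{eq:count}.

By Lemma \ref{th:basin}, $|(f^n)^{(m)}|\ge2|a|$ on $\partial\bD(R)$ for large $n$, and $u_n=mn\log d+O(1)$ there. By the theorems of Gauss--Lucas and Rouch\'e, all zeros of $H_n$ lie in $\bD(R)$. So $u_n$ is harmonic on $\bP^1\setminus\bD(R)$, and the maximum principle gives the estimate on this set.

On $\bD(R)$, Lemma \ref{th:basin} gives $u_n\le Cn+\log^+|a|$, while Lemma \ref{th:first} gives
\begin{gather*}
 \log|H_n|\ge\log(|a|+|(f^n)'|)-\Theta_n\ge d^ng-\Gamma-\log^+\frac1{|a|}-\Theta_n.\qedhere
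\end{gather*}
\end{proof}

If $n\ge n_0$ and $0<|a|\le e^{d^n}$, Lemma \ref{th:potential} gives $\|u_n\|_{L^1(\omega)}\le C(n+|\log|a||)$, and Theorem \ref{th:rate} follows from \eqref{eq:parts}. If $n<n_0$ or $|a|>e^{d^n}$, the theorem is trivial, since its left-hand side is at most $2\|\phi\|_{\bP^1}$. \qed

\begin{remark}\label{th:zero}
For $a=0$, the same proof with the lower bound $\log|H_n|\ge\log|(f^n)'|-\Theta_n$ gives
\begin{gather*}
 \|u_n\|_{L^1(\omega)}\le Cn+\bigl\|\log|(f^n)'|-(d^n-1)g\bigr\|_{L^1(\omega)}.
\end{gather*}
By \cite[(4.1)]{Oku}, the last norm is at most
\begin{gather*}
 Cn+C\sum_{f'(c)=0}\ \sum_{j<n}\int_{\bP^1}\log\frac1{[f^j,c]}\,\rd\omega,
\end{gather*}
where $[\cdot,\cdot]$ is the chordal distance. If $c$ is not periodic, the $j$th integral is $O(j)$ by \cite[Theorem 1]{OkuSelberg}. So, for every $m$, the error for $\nu_{n,0}$ is $O(n^2d^{-n})$ when $f$ has no superattracting cycle in $\bC$. Using \cite[Theorem 2]{DO} instead shows that the rate in \cite[Theorem 2]{Oku} holds at $a=0$ for every $m$, under the hypotheses of that theorem.
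\end{remark}

\section{Proof of Theorem \ref{th:exact}}\label{sec:exact}

Fix $a\ne0$; constants may now depend on $a$ as well. We will show that
\begin{gather}
 \frac{u_n}{n}\to(m\log d)\,\mathbf{1}_{\bP^1\setminus K}\quad\text{in }L^1(\omega).\label{eq:limit}
\end{gather}
Since $\int_{\bP^1}\rd\rd^c\phi=0$, this and \eqref{eq:parts} imply Theorem \ref{th:exact}.

By Lemma \ref{th:potential}, the sequence $(u_n/n)$ is uniformly integrable. So it suffices to prove convergence in measure. Outside $K$ this follows from Lemma \ref{th:basin}. On $K$ we have $u_n=\log|H_n|$. It remains to show that $n^{-1}\log|H_n|\to0$ in measure on each bounded Fatou component and on $J$.

\subsection{Bounded Fatou components}
As in \cite{Oku}, the problem reduces to Siegel disks. There we use Proposition \ref{th:key} to control the small divisors.

\begin{lemma}\label{th:fatou}
Let $U$ be a bounded Fatou component. Then $n^{-1}\log|H_n|\to0$ in measure on $U$.
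\end{lemma}

\begin{proof}
It suffices to show that every subsequence has a further subsequence which converges to $0$ almost everywhere. We pass to subsequences freely. Assume that $f^n\to G$ locally uniformly on $U$. If $G^{(m)}\not\equiv a$, then $\log|H_n|$ has a finite limit almost everywhere and we are done.

So let $G$ be a polynomial of degree $m$ with $G^{(m)}=a$. Then some $f^k(U)$ is a Siegel disk, of period $p$ say, and we may assume that $n\equiv k\pmod p$. Let $\beta:\bD\to f^k(U)$ be a conformal map which linearizes $f^p$, and put
\begin{gather*}
 \mathcal F(t,z)=\beta\bigl(t\,\beta^{-1}(f^k(z))\bigr).
\end{gather*}
Then $f^n=\mathcal F(\lambda_n,\cdot)$ on $U$ with $|\lambda_n|=1$. We may assume that $\lambda_n\to\lambda_*$, so that $G=\mathcal F(\lambda_*,\cdot)$. Note that $\lambda_n\ne\lambda_*$, because $d^n>m$.

The function $\mathcal F$ is holomorphic near $\{\lambda_*\}\times U$. Expand $\partial_z^m\mathcal F-a$ in powers of $t-\lambda_*$. The coefficients are holomorphic on $U$, and they do not all vanish identically since $H_n\not\equiv0$. Hence there is $l\ge1$ such that $\log|H_n(z)|=l\log|\lambda_n-\lambda_*|+O(1)$ for almost every $z\in U$. So it suffices to prove that $\log|\lambda_n-\lambda_*|=o(n)$.

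Suppose instead that $|\lambda_n-\lambda_*|\le e^{-2\epsilon n}$ along a subsequence, for some $\epsilon>0$. Then
\begin{gather}
 (f^n)'-G'=O(e^{-2\epsilon n})\quad\text{locally uniformly on }U.\label{eq:siegel}
\end{gather}
Choose $B=\bD(z_0,r)\Subset U$ with $2B\not\subset K$, and put $\ell=r\|G'\|_B$ and
\begin{gather*}
 F_n(x)=\frac{f^n(z_0+rx)-f^n(z_0)}{\ell},\qquad P(x)=\frac{G(z_0+rx)-G(z_0)}{\ell}.
\end{gather*}
Then $P\in\cP$. For large $n$, $h_n=F_n-P$ satisfies \eqref{eq:setting}, because $f^n\to\infty$ at some point of $2B$. Let $\varphi_n$ be the corresponding conformal maps from Subsection \ref{sec:finding}. They are uniformly bounded and $|\varphi_n'(0)|\ge1$, so we may assume that they converge to a univalent map $\varphi$.

On each compact subset of $\varphi(\bD)$ we have $|h_n'|<1$ for large $n$. So our subsequence of $(f^n)$ is locally bounded on the domain $z_0+r\varphi(\bD)$. This domain therefore lies in $K$, and hence in $U$.

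Fix $\rho\in(0,1)$. By \eqref{eq:siegel}, $|h_n'\circ\varphi_n|\le e^{-\epsilon n}$ on $\{|\zeta|\le\rho\}$ for large $n$. Put $M=\epsilon n/(3\log(1/\rho))$. By the three circles theorem, for large $n$ and all $\zeta\in\bD$,
\begin{gather*}
 |h_n'(\varphi_n(\zeta))|\le\max\{e^{-\epsilon n},e^{-3M(1-|\zeta|)}\}\le\bigl(M(1-|\zeta|)\bigr)^{-6}.
\end{gather*}
Proposition \ref{th:key} and \eqref{eq:count} now give $c_0\epsilon\le3(d-1)\log(1/\rho)$. This is false for $\rho$ close to $1$.
\end{proof}

\subsection{The Julia set}
We may assume from now on that $|J|>0$. We need two lemmas.

\begin{lemma}\label{th:faber}
There is $L=L(f,m)$ with the following property. Let $k\in\bN$ and $w\in\bC\setminus V_k$, and let $\sigma_1,\dots,\sigma_l$ be distinct inverse branches of $f^k$ near $w$. If $P_1\circ\sigma_1=\dots=P_l\circ\sigma_l$ for some non-constant polynomials $P_i$ of degree at most $m$, then $l\le L$.
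\end{lemma}

\begin{proof}
Let $\Psi$ be an inverse B\"ottcher map near $\infty$, so that $f(\Psi(t))=\Psi(t^d)$ and $g(\Psi(t))=\log|t|$. Let $\Phi_j$ be the Faber polynomials, defined by
\begin{gather*}
 \Phi_j(\Psi(t))=t^j+\sum_{s\ge1}c_{js}t^{-s}.
\end{gather*}
For each $j\ge1$ there is $s(j)$ with $c_{j,s(j)}\ne0$. Indeed, otherwise $jg=\log|\Phi_j|$ near $\infty$, and hence on $\bC\setminus K$. Then $|\Phi_j|=1$ on $J$, contrary to $|J|>0$.

Continue the $\sigma_i$ analytically to a point near $\infty$. The hypothesis becomes $P_1(\Psi(t))=P_i(\Psi(\xi_it))$, where the $\xi_i$ are distinct $d^k$th roots of unity. Write $P_1=\sum_{j\le q}p_j\Phi_j$ with $p_q\ne0$ and $1\le q\le m$. Comparing the non-negative powers of $t$ gives $P_i=\sum_jp_j\xi_i^{-j}\Phi_j$. Comparing the coefficients of $t^{-s}$ for $s=s(q)$ then gives
\begin{gather*}
 \sum_{j\le q}p_jc_{js}\bigl(\xi_i^{-j-s}-1\bigr)=0.
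\end{gather*}
This is a polynomial equation of degree exactly $q+s(q)$ in $\xi_i^{-1}$. So we can take $L=\max_{1\le q\le m}(q+s(q))$.
\end{proof}

For $z\in J$, put $r_n(z)=\frac13\dist(z,\{g\ge d^{-n}\})$. These radii tend to $0$ uniformly on $J$. The iterate $f^n$ is bounded on $\bD(z,3r_n(z))$ independently of $n$ and $z$, so
\begin{gather}
 \|H_n\|_{\bD(z,2r_n(z))}\le Cr_n(z)^{-m}.\label{eq:upper}
\end{gather}

\begin{lemma}\label{th:density}
For almost every $z\in J$, we have $\log r_n(z)=o(n)$.
\end{lemma}

\begin{proof}
Let $z\in J$ be a Lebesgue density point of $K$, and put $S(r)=\|g\|_{\bD(z,r)}$. As $g$ is subharmonic and vanishes on $K$,
\begin{gather*}
 S(r)\le\frac{|\bD(z,2r)\setminus K|}{\pi r^2}\,S(2r)=o(S(2r))\quad\text{as }r\to0.
\end{gather*}
So for every $p>0$ we have $S(r)\le r^p$ for small $r$. Hence $d^{-n}\le S(3r_n(z))\le(3r_n(z))^p$ for large $n$, and $p$ is arbitrary.
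\end{proof}

In particular, $\limsup_nn^{-1}\log|H_n|\le0$ almost everywhere on $J$. The following lemma therefore completes the proof of \eqref{eq:limit}.

\begin{lemma}\label{th:julia}
For every $\epsilon>0$, the area of $X_n=\{z\in J:|H_n(z)|<e^{-\epsilon n}\}$ tends to $0$.
\end{lemma}

\begin{proof}
Suppose that $|X_n|\ge3\alpha>0$ for all $n$ in an infinite set. Below, $n$ runs through this set and is large.

\emph{Step 1: smallness of all derivatives.} By Lemma \ref{th:density} and Egorov's theorem, there is a compact set $J'\subset J$ with $|J\setminus J'|<\alpha$ on which $\log r_n=o(n)$ uniformly. For $\delta>0$, put
\begin{gather*}
 E_n=\{z\in X_n\cap J':\|H_n\|_{\bD(z,r_n(z))}\le e^{-\delta n}\}.
\end{gather*}
Let $z\in(X_n\cap J')\setminus E_n$ and $B=\bD(z,r_n(z))$. By \eqref{eq:upper}, Lemma \ref{th:cartan} applies on $B$ with $T=\delta n$. It gives $|X_n\cap B|\le C(\delta/\epsilon)^2|B|$. By Besicovitch's theorem, we can therefore fix $\delta$ so small that $|E_n|\ge\alpha$. Cauchy's estimate gives
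\begin{gather}
 \sup_{E_n}|H_n^{(j)}|\to0\quad\text{for each }j\ge0.\label{eq:jets}
\end{gather}
Passing to a subsequence, assume that $\mathbf 1_{E_n}\to\chi$ in the weak-$*$ topology of $L^\infty(\bC)$. Then $0\le\chi\le1$ and $\int\chi\ge\alpha$.

\emph{Step 2: all iterates have bounded multiplicity with respect to $\chi$.} We claim that for every $k\in\bN$ and every disk $D$,
\begin{gather}
 \int_{f^{-k}(D)}\chi\,|(f^k)'|^2\le L|D|.\label{eq:mult}
\end{gather}
The left-hand side is the limit of $\int_D\#(E_n\cap f^{-k}(w))$, and the integrand is at most $d^k$. So it suffices to show that for each $w\notin V_k$, we have $\#(E_n\cap f^{-k}(w))\le L$ for large $n$.

If not, there are distinct inverse branches $\sigma_1,\dots,\sigma_{L+1}$ of $f^k$ near $w$ such that, for infinitely many $n$, all the points $z_i=\sigma_i(w)$ lie in $E_n$. Let $Q_{n,i}$ be the Taylor polynomial of degree $m$ of $f^n-f^n(z_i)$ at $z_i$. By \eqref{eq:jets}, along these $n$ we have $Q_{n,i}^{(m)}\to a$, and each Taylor coefficient of $f^n-f^n(z_i)-Q_{n,i}$ at $z_i$ tends to $0$. Since $f^n\circ\sigma_i=f^{n-k}$ does not depend on $i$, each Taylor coefficient of $Q_{n,i}\circ\sigma_i-Q_{n,1}\circ\sigma_1$ at $w$ tends to $0$.

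Divide all $Q_{n,i}$ by $\max_i\|Q_{n,i}\|_{\bD}$, which is bounded away from $0$ because $a\ne0$, and take a subsequential limit. We obtain polynomials $P_i$ of degree at most $m$, not all zero, with $P_i(z_i)=0$ and $P_i\circ\sigma_i=P_1\circ\sigma_1$. They are then all non-constant, which contradicts Lemma \ref{th:faber}. This proves \eqref{eq:mult}.

\emph{Step 3: a covering, and its tame disks.} By Lebesgue's differentiation theorem, there are $\theta,r_0>0$ such that the closed set
\begin{gather*}
 W=\Bigl\{z:\int_{\bD(z,r)}\chi\ge\theta\pi r^2\text{ for all }0<r\le r_0\Bigr\}
\end{gather*}
satisfies $\int_W\chi>0$. Hence $|E_n\cap W|\ge\alpha'$ for some $\alpha'>0$ and all large $n$.

Let $0<\tau<\epsilon/4$, and apply Lemma \ref{th:disks} to $F=f^n$ with $T=\tau n$. On $E_n$ we have $\Theta_n\ge\epsilon n/2>T+2$. Let $r_1>0$ be fixed. By Brolin's theorem and the compactness of $J$, for large $n$ the map $f^n$ takes some value more than $m$ times in each disk $\bD(z,r_1/2)$ with $z\in J$. So all but finitely many points of $E_n\cap W$ are centers of disks $B$ with $\varepsilon(B)=e^{-T}$, and the radii of these disks tend to $0$ uniformly as $n\to\infty$.

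Extract a Besicovitch covering of $E_n\cap W$ from these disks. By \eqref{eq:tame}, each tame disk satisfies $|E_n\cap B|\le C(\tau/\epsilon)^2|B|$. Fix $\tau$ so small that the tame disks cover a part of $E_n$ of area at most $\alpha'/2$.

\emph{Step 4: the wild disks.} It remains to show that a family $\cB$ of disjoint wild disks from this covering has cardinality bounded independently of $n$. The total area of the wild disks then tends to $0$, contradicting $|E_n\cap W|\ge\alpha'$. We may assume that $\cB$ is finite.

Say that $B=\bD(z,r)\in\cB$ \emph{sees} a pair $(v,v')\in V_n\times V_n$ if
\begin{gather*}
 v,v'\in\bD(f^n(z),R_0\ell(B))\quad\text{and}\quad|v-v'|\ge\eta_0\ell(B).
\end{gather*}
By \eqref{eq:wild}, each $B\in\cB$ sees at least $(c_0\tau n/9)^2$ pairs. By \eqref{eq:count}, there are at most $(dn)^2$ pairs in all. So some pair $(v,v')$ is seen by all disks of a subfamily $\cB'$ with $\#\cB'\ge(c_0\tau/(9d))^2\,\#\cB$. Put $t=|v-v'|$. For $B\in\cB'$ we have $t/(2R_0)\le\ell(B)\le t/\eta_0$, and so
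\begin{gather*}
 f^n(B)\subset D:=\bD\bigl(v,(R_0+1)t/\eta_0\bigr).
\end{gather*}

By the compactness of $\cP$, there is $b>0$ such that $|\{x\in\bD:|P'(x)|<2b\}|\le\theta\pi/2$ for all $P\in\cP$. For large $n$, \eqref{eq:close} shows that $|F_B'|\ge b$ on $\bD$ outside a set of area $\theta\pi/2$. The center of $B$ lies in $W$ and its radius is at most $r_0$, so
\begin{gather*}
 \int_B\chi\,|(f^n)'|^2=\ell(B)^2\int_{\bD}\chi(z+rx)\,|F_B'(x)|^2\ge\frac{\theta\pi b^2}{2}\,\ell(B)^2\ge ct^2 ,
\end{gather*}
where $c$ does not depend on $n$. Summing over $\cB'$ and using \eqref{eq:mult} with $k=n$, we get $ct^2\,\#\cB'\le L|D|\le Ct^2$. Thus $\#\cB'$, and with it $\#\cB$, is bounded independently of $n$.
\end{proof}

This proves \eqref{eq:limit}, and hence Theorem \ref{th:exact}. \qed

\end{document}
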